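\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmprime}{Theorem 1$'$}

\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}

\begin{document}

\title{On tangencies among red and blue curves:\\ a short proof and the exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackerman, Keszegh and P\'alv\"olgyi proved that $n$ red and blue planar curves determine $O(n)$ tangencies, provided that curves of the same color are disjoint and curves of different colors meet at most once.
We obtain this theorem from a single application of the edge bound for bipartite planar graphs.
The argument gives the exact maximum, which is $2n-4$ for every $n\ge 3$.

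We also shorten the proof of their second theorem, on grounded connecting curves, which underlies their $O(\log^2 n)$ bound for conflict-free coloring of grounded L-shapes.
\end{abstract}

\section{Introduction}

The \emph{tangency graph} of a family of planar curves has a vertex for each curve and an edge for each touching pair.
If the curves do not cross and no three of them share a point, then this graph is planar and hence sparse.
When crossings are allowed, it is natural to ask which conditions keep it sparse.

By a \emph{curve} we mean a Jordan arc.\footnote{For counting tangencies, a closed curve can be turned into an arc by removing a tiny part of it that meets no other curve.}
Two curves \emph{touch}, or form a \emph{tangency}, if they have exactly one common point, this point is interior to both, and they do not cross there.
A family is \emph{$1$-intersecting} if no two of its members share more than one point.
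A \emph{red-blue family} is a family of curves, each colored red or blue, in which curves of the same color are disjoint.

Pach conjectured that $n$ curves determine $O(n)$ tangencies if every two of them meet exactly once and no three share a point.
Special cases were settled in~\cite{xmon,GHK}, and Ackerman and Keszegh~\cite{AK26} recently proved an $O(n^{3/2})$ bound.
The conclusion fails if disjoint pairs are allowed, as there can then be $\Omega(n^{4/3})$ tangencies (see~\cite{AK26}).
However, Ackerman, Keszegh and P\'alv\"olgyi~\cite[Theorem~1]{AKP} showed that a linear bound does hold for $1$-intersecting red-blue families.
Their argument, the only one we know of, gives $8n-8$.\footnote{Constants, theorem numbers and descriptions of proofs refer to the arXiv version of~\cite{AKP}.}
We give a simpler proof, which also yields the best possible bound.

\begin{thm}\label{thm:touchings}
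A $1$-intersecting red-blue family of $n\ge 3$ curves determines at most $2n-4$ tangencies.
This number is attained for every $n\ge 3$.
\end{thm}

Some restriction on the intersections is needed, as was first shown by Pach, Suk and Treml~\cite{PST}.
For arbitrary red-blue families, Keszegh and P\'alv\"olgyi~\cite{KP} constructed examples with $\Omega(n^{4/3})$ tangencies, while Janzer et al.~\cite{JJMT} obtained the upper bound $O(n^{3/2})$.

\paragraph{Connecting curves.}
We call $\cC$ a family of \emph{connecting curves} for $\cS$ if its members are pairwise disjoint, each of them meets exactly two curves of $\cS$, and no two of them meet the same pair.
A connecting curve is \emph{bichromatic} if it meets a red curve and a blue curve, and \emph{monochromatic} otherwise.

Two touching curves can be pulled slightly apart and joined by a short connecting curve.
Doing so at every tangency reduces the upper bound in Theorem~\ref{thm:touchings} to the following statement, which was proved in~\cite[Theorem~1$'$]{AKP} with the bounds $8n-8$ and $11n-11$.

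\begin{thmprime}
Let $\cS$ be a $1$-intersecting red-blue family of $n\ge3$ curves, and let $\cC$ be a family of connecting curves for $\cS$, each of which connects two disjoint curves.
Then at most $2n-4$ members of $\cC$ are bichromatic, and $|\cC|\le 5n-10$.
\end{thmprime}

The family $\cC$ is \emph{grounded} if all of its members meet the same connected component of $\R^2\setminus\bigcup\cS$.
The second result of Ackerman et al.~\cite[Theorem~2]{AKP} is that a grounded family has at most $33n-25$ members, no matter how the red curves intersect the blue ones.
We give a short proof of this result as well.

\begin{thm}\label{thm:grounded}
Let $\cS$ be a red-blue family of $n\ge 3$ curves, and let $\cC$ be a grounded family of connecting curves for $\cS$.
Then $|\cC|\le 17n-18$.
\end{thm}

This linear bound is the ingredient with which Ackerman et al.\ improved a result of Keller, Rok and Smorodinsky~\cite{KRS} on conflict-free coloring of grounded L-shapes, from $O(\log^3 n)$ colors to $O(\log^2 n)$.
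That deduction is unchanged, and we do not repeat it.

\paragraph{Relation to the earlier proofs.}
Our proof of Theorem~1$'$ adds four short curves around every crossing.
These are the `dummy curves' of~\cite{AKP}.
There, a separate planar graph is formed in each face of the arrangement, the resulting bounds are summed, and the number of faces is eliminated using Euler's formula.
Our observation is that the faces are not needed: after the curves are cut at their crossings, the whole picture is one simple bipartite planar graph.

For Theorem~\ref{thm:grounded} we keep two ideas from~\cite{AKP}: curves of the same color cannot alternate along the boundary of a face, and consequently this boundary splits into few runs, each involving one red and one blue curve.
The proof in~\cite{AKP} divides the bichromatic connecting curves into several classes and uses two random deletion arguments.
By attaching labels to boundary points, we count all of these curves with one planar graph.

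\paragraph{Organization.}
Section~\ref{sec:touchings} contains the proofs of Theorems~\ref{thm:touchings} and~1$'$, and Section~\ref{sec:grounded} the proof of Theorem~\ref{thm:grounded}.

As in~\cite{AKP}, the given curves are taken to be polygonal, with finitely many intersection points.
For Theorem~\ref{thm:touchings} this loses no generality, since a $1$-intersecting family forms a finite plane graph, which can be redrawn with polygonal edges and the same cyclic order of edges at each vertex.

\section{Proof of Theorem~\ref{thm:touchings}}\label{sec:touchings}

Recall that a simple planar graph on $m\ge3$ vertices has at most $3m-6$ edges, and at most $2m-4$ edges if it is bipartite.
Given a set $\cP$ of pairwise disjoint curves, a \emph{link} is a curve whose endpoints lie on two different members of $\cP$ and whose interior avoids all members of $\cP$.
The following fact is standard (cf.~\cite[Lemma~2.6]{KRS}).

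\begin{lem}\label{lem:planar}
For any finite set of links with pairwise disjoint interiors, the linked pairs form a planar graph on $\cP$.
\end{lem}

\begin{proof}
The links and the members of $\cP$ form a plane graph, in which the members of $\cP$ are disjoint paths.
Contract each of these paths to a vertex and discard repeated edges.
\end{proof}

A connecting curve of two disjoint curves contains a link between them, namely a sub-curve between two consecutive intersection points that lie on different curves.
Apply Lemma~\ref{lem:planar} to the red curves alone and to the blue curves alone.
Since the disjoint union of two planar graphs is planar, for every red-blue family of $n\ge 3$ curves we get that
\begin{equation}\label{eq:mono}
\text{at most $3n-6$ connecting curves are monochromatic.}
\end{equation}

\begin{proof}[Proof of Theorem~1$'$]
Let $t$ be the number of bichromatic curves in $\cC$.
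By~\eqref{eq:mono} it suffices to show that $t\le 2n-4$.
No member of $\cC$ passes through an intersection point of $\cS$, because the curves it connects are disjoint.
Hence any tangency or endpoint contact in $\cS$ can be removed locally, and we may assume that all intersection points are crossings.
Let $x$ be their number.

Erase a tiny open disk around every crossing.
This cuts the curves of $\cS$ into $n+2x$ pairwise disjoint red and blue \emph{pieces}.
Two red pieces and two blue pieces end on the boundary of each disk, in alternating order, so the four arcs of this boundary link the four red-blue pairs among them.
In addition, take one link from each bichromatic curve in $\cC$.

No pair of pieces is linked twice, since two curves of $\cS$ have at most one crossing, at most one connecting curve, and never both.
By Lemma~\ref{lem:planar} we have a simple bipartite planar graph with $n+2x$ vertices and $t+4x$ edges.
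Therefore
\[
t+4x\le 2(n+2x)-4,
\]
that is, $t\le 2n-4$.
\end{proof}

To see that Theorem~\ref{thm:touchings} is tight, take two long red segments on the lines $y=1$ and $y=-1$.
For $i=1,\ldots,n-2$, take the blue polygonal chain with vertices $(4i,0)$, $(4i+1,1)$, $(4i+2,-1)$, $(4i+3,0)$.
Each blue chain touches both red segments, so there are $2n-4$ tangencies.

\paragraph{Remark.}
The same count applies when $\cS$ is not $1$-intersecting.
A red piece and a blue piece are then linked twice if they run between the same two crossings, and at most once otherwise.
Thus, if there are $\ell$ pairs of the former kind, then the number of tangencies is at most $2n-4+\ell$.

\section{Proof of Theorem~\ref{thm:grounded}}\label{sec:grounded}

By~\eqref{eq:mono} we may discard the monochromatic members of $\cC$ and show that at most $14n-12$ curves remain.

We work on the sphere.
Let $F$ be a component of the complement of $\bigcup\cS$ that meets every member of $\cC$, and obtain $K$ from $F$ by removing a thin open collar along its boundary.
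An \emph{excursion} of $c\in\cC$ is a component of $c\setminus K$.
Since the curves are polygonal, a sufficiently thin collar has the following properties:
\begin{enumerate}[label=(\roman*)]
\item the complement of $K$ consists of open topological disks, the \emph{holes}, bounded by pairwise disjoint simple closed curves, the \emph{rims};
\item every $c\in\cC$ meets the interior of $K$, and meets the rims only in finitely many crossings;
\item every excursion meets a curve of $\cS$.
\end{enumerate}
Each curve of $\cS$ is connected and avoids $K$, so it lies in a single hole.

Suppose that $c\in\cC$ connects the red curve $r$ and the blue curve $b$.
We choose a part of $c$, called its \emph{chord}, and label the ends of this part.
If some excursion of $c$ meets both $r$ and $b$, then the chord is a single point: an endpoint of this excursion on a rim, which gets both labels $r$ and $b$.
Otherwise, by~(iii), there are two consecutive excursions of $c$ such that one meets $r$ and the other meets $b$.
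The chord is then the sub-curve between them, and each of its ends is labeled by the curve that the adjacent excursion meets.

In both cases a point labeled $s$ is joined to $s$ by an excursion.
Hence all points labeled $s$ lie on the rim of the hole that contains $s$.
Since the chords are disjoint, no point has two labels of the same color.

\begin{prop}\label{prop:arcs}
The labeled points can be covered by at most $2n$ pairwise disjoint arcs of the rims, such that at most one red curve and at most one blue curve occur as labels on each arc.
\end{prop}

\begin{proof}
Two different labels $s,s'$ of the same color cannot occur along a rim in the order $s',s,s',s$.
Indeed, two points labeled $s$ are joined through the hole by a path that uses only $s$ and connecting curves that meet $s$, and likewise for $s'$.
No connecting curve meets both $s$ and $s'$, so these two paths are disjoint.
But disjoint paths in a disk cannot have alternating endpoints on its boundary.

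Now we use the first-and-last-occurrence argument familiar from Davenport--Schinzel sequences~\cite{DS}.
Traverse each rim that has labeled points once, from an unlabeled starting point.
For every label, cut a tiny gap in the rim just before its first occurrence and another just after its last occurrence.
There are at most $2n$ gaps, and so at most $2n$ arcs.
Suppose that one arc contains a point $p$ labeled $s$ and a later point $p'$ labeled $s'$, where $s\ne s'$ have the same color.
As there is no gap between $p$ and $p'$, the first occurrence of $s'$ precedes $p$ and the last occurrence of $s$ follows $p'$.
This is the forbidden order $s',s,s',s$.
\end{proof}

By Proposition~\ref{prop:arcs}, the arc containing the red-labeled end of a chord and the arc containing its blue-labeled end determine the connected pair, and hence the chord.
Thus at most $2n$ chords have both ends on the same arc, and any two different arcs are joined by at most two chords.
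The chords that join different arcs are pairwise disjoint links between these arcs, so by Lemma~\ref{lem:planar} they join at most $3\cdot 2n-6$ pairs of arcs.
Altogether there are at most
\[
2n+2(6n-6)=14n-12
\]
chords.
Adding the at most $3n-6$ monochromatic curves gives $|\cC|\le 17n-18$. \qed

\end{document}
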